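\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb,amsmath,stmaryrd,hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{con*}{Conjectures}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Fq}{\mathbb{F}_q}
\newcommand{\lri}{\mathfrak{o}}
\newcommand{\Lri}{\mathfrak{O}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\tp}{\mathrm{top}}
\newcommand{\red}{\mathrm{red}}
\newcommand{\bfs}{\mathbf{s}}
\newcommand{\bfb}{\mathbf{b}}
\newcommand{\bfn}{\mathbf{n}}
\newcommand{\bfg}{\mathbf{g}}
\newcommand{\bfy}{\mathbf{y}}
\newcommand{\bfY}{\mathbf{Y}}
\newcommand{\bsig}{\boldsymbol{\sigma}}
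\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\St}{St}

\begin{document}

\title[Topological subalgebra zeta functions]{Two conjectures of Rossmann on topological subalgebra zeta functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We refute Rossmann's conjectures on the degrees and on the zeros of topological subalgebra zeta functions. We prove that the degree is at most $-d$ for every ring of rank $d$, and we identify the coefficient of $s^{-d}$ in terms of the reduced zeta function. We construct non-associative rings of every rank $d\geq 14$ for which this coefficient vanishes. We also show that there are class-$2$-nilpotent Lie rings whose topological subalgebra zeta functions have zeros on both sides of the conjectured strip.
\end{abstract}

\maketitle

\section{Introduction}

This paper has two purposes. One is to determine the behaviour at infinity of the topological subalgebra zeta function of an arbitrary ring. The other is to use this to disprove two conjectures of Rossmann. We recall the conjectures first and then describe the method.

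\subsection{Degrees and zeros of topological zeta functions}
By a \emph{ring of rank $d$} we mean a free $\Z$-module $\A$ of rank $d$ with a bilinear multiplication, which need not be associative. Let $\lri$ be a compact discrete valuation ring with residue field $\Fq$, and put $\A(\lri)=\A\otimes\lri$. Following Grunewald, Segal, and Smith~\cite{GSS}, one studies the \emph{subalgebra zeta function}
$$\zeta_{\A(\lri)}(s)=\sum_{H}|\A(\lri):H|^{-s},$$
where $H$ runs over the $\lri$-subalgebras of finite index.

This function has two limits as ``$q\to1$''. Keeping $s$ fixed in $(1-q^{-1})^d\zeta_{\A(\lri)}(s)$ leads to the \emph{topological zeta function} $\zeta_{\A,\tp}(s)\in\Q(s)$; see \cite{dSL,Ro1}. Keeping $Y=q^{-s}$ fixed in $\zeta_{\A(\lri)}(s)$ leads to Evseev's \emph{reduced zeta function} $\zeta_{\A,\red}(Y)\in\Q(Y)$; see \cite{Ev}. Precise definitions are in Section~\ref{sec:prelim}. For $\Z^d$ with zero multiplication,
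$$\zeta_{\lri^d}(s)=\prod_{i=0}^{d-1}\frac1{1-q^{i-s}},\qquad
\zeta_{\Z^d,\tp}(s)=\prod_{i=0}^{d-1}\frac1{s-i},\qquad
\zeta_{\Z^d,\red}(Y)=\frac1{(1-Y)^d}.$$

On the basis of extensive computations, Rossmann formulated four conjectures on topological zeta functions. Two of them concern the point $s=0$. We are interested in the other two.

\begin{con*}[{\cite[Section~8]{Ro1}}]
Let $\A$ be a ring of rank $d$.
\begin{itemize}
\item[(I)] The rational function $\zeta_{\A,\tp}(s)$ has degree $-d$.
\item[(III)] Every zero $s\in\C$ of $\zeta_{\A,\tp}(s)$ satisfies $0<\re s<d-1$.
\end{itemize}
\end{con*}

\subsubsection{Main results}
Both conjectures are false. We use the convention $\deg0=-\infty$.

\begin{thm}\label{thm:degree}
For every $d\geq14$ there is a ring $\A$ of rank $d$ with $\deg\zeta_{\A,\tp}<-d$.
\end{thm}

Let $G$ be a finite simple graph. The \emph{graphical Lie ring} $L_G$ has a basis consisting of an element $x_v$ for each vertex $v$ and a central element $z_{uv}=[x_u,x_v]$ for each (arbitrarily oriented) edge $uv$. Generators at non-adjacent vertices commute.

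\begin{thm}\label{thm:zeros}
There exist a forest $G$ and $\delta>0$ such that the following holds for all sufficiently large $r$. Let $d$ be the rank of the class-$2$-nilpotent Lie ring $L=L_G\oplus\Z^r$. Then $\zeta_{L,\tp}(s)$ has a zero with $\re s<-\delta d$ and a zero with $\re s>(1+\delta)d$.
\end{thm}

By \cite[Section~4]{GSS}, almost all local subalgebra zeta functions of $L$ are local subgroup zeta functions of a torsion-free nilpotent group. Thus Conjecture~III also fails for topological subgroup zeta functions.

Half of Conjecture~I does hold, for all rings.

\begin{thm}\label{thm:infinity}
Let $\A$ be a ring of rank $d$. Then $\deg\zeta_{\A,\tp}\leq-d$, the order of the pole of $\zeta_{\A,\red}$ at $Y=1$ is at most $d$, and
$$\lim_{s\to\infty}s^d\zeta_{\A,\tp}(s)=\lim_{Y\to1}(1-Y)^d\zeta_{\A,\red}(Y).$$
\end{thm}

Theorem~\ref{thm:degree} rests on the following explicit formula.

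\begin{thm}\label{thm:fourteen}
There is a ring $\A$ of rank $14$ such that
\begin{equation}\label{eq:fourteen}
\zeta_{\A,\red}(Y)=\frac{(1+Y^3)^3(1+Y+\dots+Y^7)-64\,Y^8}{(1-Y)^7(1-Y^2)^3(1-Y^3)^3(1-Y^8)}.
\end{equation}
\end{thm}

To deduce Theorem~\ref{thm:degree}, note that the denominator in \eqref{eq:fourteen} vanishes to order $14$ at $Y=1$, while the numerator takes the value $8\cdot8-64=0$. Adding a direct summand $\Z^r$ with zero multiplication multiplies $\zeta_{\A,\red}$ by $(1-Y)^{-r}$; this follows from Lemma~\ref{lem:torus}, applied to the torus rescaling the new coordinates. For $\A\oplus\Z^r$, both limits in Theorem~\ref{thm:infinity} are therefore zero.

\begin{rem}
The ring in Theorem~\ref{thm:fourteen} is neither nilpotent nor a Lie ring. We do not decide whether Conjecture~I holds for all nilpotent Lie rings. It does hold for graphical Lie rings and for all the Lie rings treated in \cite{CSV}; see Corollary~\ref{cor:true}. Our proof of Theorem~\ref{thm:zeros} does not name a specific forest.
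\end{rem}

\subsubsection{Previous and related work}
Topological zeta functions of polynomials were introduced by Denef and Loeser~\cite{DL}. Their analogues for rings are due to du Sautoy and Loeser~\cite{dSL} and to Rossmann~\cite{Ro1}. The following work is closest to ours.
\begin{enumerate}
\item The evidence for Conjectures~I and III consists of the examples computed in \cite{Ro1,Ro2} and in subsequent papers. We know of no earlier counterexample to either statement about subalgebras.
\item Lee, Maglione, and Voll~\cite{LMV} confirm the submodule analogue of Conjecture~I for zeta functions attached to forest quivers. We do not treat submodule zeta functions.
\item Lee and Voll~\cite{LV} observed an equality of limits as in Theorem~\ref{thm:infinity} for graded ideal zeta functions of several free nilpotent Lie rings.
\item For Rossmann's conjectures at $s=0$ and for small poles, see Reunbrouck~\cite{Re} and Petschick and Reunbrouck~\cite{PR}. We do not address these questions.
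\end{enumerate}

\subsubsection{Methodology}
The central idea of Carnevale, Schein, and Voll~\cite{CSV} is to sort the lattices in a direct sum by their \emph{projection data}, the elementary divisor types of their projections to the summands. If the relevant commutator index is given by minima of parts of these partitions \cite[Hypothesis~4.5]{CSV}, then the sum over all lattices reduces to generalized Igusa functions. The lattices that differ from the sum of their projections are accounted for by a universal factor \cite[Proposition~4.2]{CSV}. For a decomposition $\lri^n=\bigoplus_i\lri^{n_i}$ this factor is $\zeta_{\lri^n}(s)/\prod_i\zeta_{\lri^{n_i}}(s)$, which becomes $1$ in the reduced limit.

Torus localization gives a similar reduction for subalgebras, in the reduced limit. For Theorem~\ref{thm:fourteen} we design a ring in which the relevant index is determined by projection data, except along a curve $C$. Along $C$ it drops by a minimum. The curve therefore contributes $\chi(C)$ times a difference of weak order zeta functions, and we arrange for this term to cancel the leading pole. Curves have entered zeta functions of rings in a comparable way since \cite{duS,V04}.

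For Theorem~\ref{thm:zeros} all summands have rank one. A large abelian summand turns the zeros of an integral over projection data into zeros of topological zeta functions. We find zeros of this integral by a normal family argument of a kind familiar from the study of graph polynomials; cf.~\cite{So}.

\subsection{Organization and notation}
Section~\ref{sec:prelim} collects the definitions and the quoted results. Theorems~\ref{thm:infinity}, \ref{thm:fourteen}, and \ref{thm:zeros} are proved in Sections~\ref{sec:infinity}, \ref{sec:fourteen}, and \ref{sec:forests}, respectively.

We put $\N=\{1,2,\dots\}$, $\N_0=\N\cup\{0\}$, and $[n]=\{1,\dots,n\}$. The sum of the entries of a vector $\bfg$ is $|\bfg|$. We write $\chi$ for the Euler characteristic of complex constructible sets, and $\Lri=\C\llbracket T\rrbracket$. A \emph{lattice} is a submodule of finite colength.

\section{Preliminaries}\label{sec:prelim}

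We need a multivariate setting. Fix a ring $\A$ of rank $d$ and an additive decomposition $\A=\A_1\oplus\dots\oplus\A_m$. Call a subalgebra \emph{split} if it has the form $H_1\oplus\dots\oplus H_m$ with $H_i$ a lattice in $\A_i(\lri)$. Put
$$Z_\lri(\bfs)=\sum_{H\text{ split}}\ \prod_{i=1}^m|\A_i(\lri):H_i|^{-s_i}.$$
For $m=1$ this is $\zeta_{\A(\lri)}(s)$.

\subsection{Topological zeta functions}
Call $W\in\Q(X,Y_1,\dots,Y_m)$ \emph{admissible} if it satisfies two conditions.
\begin{enumerate}
\item It is an element of $\Q[X^{\pm1},\bfY]$ divided by a product of factors $1-X^a\bfY^{\bfb}$, where $(a,\bfb)\in\Z\times\N_0^m$ is non-zero.
\item The expansion of $W(e^x,e^{-xs_1},\dots,e^{-xs_m})$ in $x$ lies in $\Q(\bfs)\llbracket x\rrbracket$.
\end{enumerate}
The constant term of this expansion is denoted $\lfloor W\rfloor$.

Representing the $H_i$ by triangular matrices expresses $(1-q^{-1})^dZ_\lri(\bfs)$ as a cone integral. The explicit formula for such integrals gives the following; see \cite{dSG} and, for several variables, \cite[Section~5]{Ro1}.

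\begin{thm}\label{thm:denef}
There are finitely many separated $\Z$-schemes $U_i$ of finite type and admissible functions $W_i$ such that
\begin{equation}\label{eq:denef}
(1-q^{-1})^dZ_\lri(\bfs)=\sum_i|U_i(\Fq)|\,W_i(q,q^{-s_1},\dots,q^{-s_m})
\end{equation}
whenever the residue characteristic of $\lri$ is sufficiently large. The function
$$Z_\tp(\bfs)=\sum_i\chi(U_i(\C))\lfloor W_i\rfloor$$
does not depend on the choice of a formula of this shape.
\end{thm}

The formula comes from a resolution of singularities over $\Q$ with good reduction at the residue characteristic. It is thus valid for $\lri=\Fq\llbracket T\rrbracket$ as well as in characteristic zero; compare the motivic version in \cite{dSL}. For $m=1$, the function $Z_\tp$ is by definition $\zeta_{\A,\tp}$.

\subsection{Reduced zeta functions and projections}
For $\bfn\in\N_0^m$, let $\mathcal X_\bfn$ be the projective $\Z$-scheme whose points over a field $K$ are the split subalgebras of $\A(K\llbracket T\rrbracket)$ in which $H_i$ has colength $n_i$ for all $i$. It is a closed subscheme of a product of Grassmannians. Set
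$$Z_\red(\bfY)=\sum_{\bfn}\chi(\mathcal X_\bfn(\C))\,\bfY^\bfn.$$
For $m=1$ this is $\zeta_{\A,\red}$. For lattices in $\Lri^n$ without further conditions, the corresponding series is $(1-Y)^{-n}$.

A complex variety with a torus action has the same Euler characteristic as its fixed locus. A lattice is fixed by a torus of linear maps if and only if it is the sum of its projections to the weight spaces. This proves the following lemma, which is in the spirit of \cite{Ev} and resembles \cite[Proposition~4.2]{CSV}.

\begin{lem}\label{lem:torus}
Let a torus act on $\A(\C)$ by automorphisms preserving each $\A_i(\C)$. Then $Z_\red$ is unchanged if we count only those split subalgebras which are the direct sums of their projections to the weight spaces.
\end{lem}

We also use the virtual Poincar\'e polynomial $\mathrm P(U)\in\Z[X^{1/2}]$, obtained by setting both variables of the Hodge--Deligne polynomial of $U_\C$ equal to $X^{1/2}$. It is additive and multiplicative, satisfies $\mathrm P(\mathbb A^1)=X$, and takes the value $\chi(U(\C))$ at $X^{1/2}=1$. By a theorem of Katz \cite[Appendix]{HRV}, two separated $\Z$-schemes of finite type with equally many points over every finite field of large characteristic have the same virtual Poincar\'e polynomial.

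\subsection{Weak order zeta functions}
The generalized Igusa function of the composition $(1,\dots,1)$ of $n$ is the weak order zeta function; see \cite[Section~1.2]{CSV}. It has a variable $X_I$ for each non-empty $I\subseteq[n]$. With $X_\varnothing=1$, it may be written as
\begin{equation}\label{eq:wo}
I^{\mathrm{wo}}_n(\mathbf X)=\sum_{\bfg\in\N_0^n}\ \prod_{j\geq1}X_{\{i\,\mid\, g_i\geq j\}}.
\end{equation}
The variable $X_{[n]}$ enters only through a factor $(1-X_{[n]})^{-1}$. Hence, if $X_I=u^{|I|}$ for all $I\neq[n]$, then
\begin{equation}\label{eq:wo.special}
I^{\mathrm{wo}}_n(\mathbf X)=\frac{1-u^n}{(1-X_{[n]})(1-u)^n}.
\end{equation}

\section{Behaviour at infinity -- proof of Theorem~\ref{thm:infinity}}\label{sec:infinity}

Theorem~\ref{thm:infinity} is the case $m=1$ of the next result. The case $m=2$ is used in Section~\ref{sec:forests}.

\begin{pro}\label{pro:infinity}
There are pairs $(a_j,\bfb_j)\in\Z\times(\N_0^m\setminus\{0\})$, for $j\in[k]$, and a possibly zero homogeneous polynomial $F\in\Q[x,y_1,\dots,y_m]$ of degree $k-d$, such that
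\begin{equation}\label{eq:top.F}
Z_\tp(\bfs)=\frac{F(1,\bfs)}{\prod_{j=1}^k(\bfb_j\cdot\bfs-a_j)}.
\end{equation}
Moreover, $Z_\red$ is rational and, for all $\bsig\in\R_{>0}^m$,
\begin{equation}\label{eq:red.F}
\lim_{\varepsilon\searrow0}\varepsilon^dZ_\red(e^{-\varepsilon\sigma_1},\dots,e^{-\varepsilon\sigma_m})=\frac{F(0,\bsig)}{\prod_{j=1}^k\bfb_j\cdot\bsig}.
\end{equation}
\end{pro}

\begin{proof}
With the notation of \eqref{eq:denef}, put
$$\mathcal W=(1-X^{-1})^{-d}\sum_i\mathrm P(U_i)\,W_i(X,\bfY).$$
Take $\lri=\Fq\llbracket T\rrbracket$ in \eqref{eq:denef} and compare the coefficients of $\bfY^\bfn$. After clearing denominators and moving negative terms to the other side, we obtain an equality of point counts of two $\Z$-schemes. Katz's theorem yields
\begin{equation}\label{eq:W.series}
\mathcal W=\sum_\bfn\mathrm P(\mathcal X_\bfn)\,\bfY^\bfn.
\end{equation}

Let $D=\prod_{j=1}^k(1-X^{a_j}\bfY^{\bfb_j})$ be the product of those factors in the denominators of the $W_i$ which involve $\bfY$. Then $N=D\mathcal W$ is a polynomial in $\bfY$ over $\Q(X^{1/2})$. By \eqref{eq:W.series}, its coefficients lie in $\Z[X^{\pm1/2}]$. Setting $X^{1/2}=1$ gives
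\begin{equation}\label{eq:red.N}
Z_\red(\bfY)=\frac{N|_{X^{1/2}=1}}{\prod_j(1-\bfY^{\bfb_j})}.
\end{equation}

Now substitute $X^{1/2}=e^{x/2}$ and $Y_i=e^{-y_i}$. Then $N$ becomes a power series $\sum_{l\geq0}N_l(x,\bfy)$, with $N_l$ homogeneous of degree $l$. Also $D$ becomes $\prod_j(\bfb_j\cdot\bfy-a_jx)$ times a power series with constant term $1$. Let $l$ be minimal with $N_l\neq0$. Then $N_l(1,\bfs)\neq0$, and setting $\bfy=x\bfs$ gives
$$\mathcal W=\frac{N_l(1,\bfs)}{\prod_j(\bfb_j\cdot\bfs-a_j)}\,x^{l-k}+O(x^{l-k+1}).$$
On the other hand, the admissibility of the $W_i$ gives $\mathcal W=Z_\tp(\bfs)x^{-d}+O(x^{1-d})$. Hence $l\geq k-d$, and \eqref{eq:top.F} holds with $F=N_{k-d}$, read as zero if $k<d$. Setting $x=0$ and $\bfy=\varepsilon\bsig$ instead, we obtain \eqref{eq:red.F} from \eqref{eq:red.N}.
\end{proof}

\begin{cor}\label{cor:true}
Conjecture~I holds for $\A$ if some torus of automorphisms of $\A(\C)$ has only one-dimensional weight spaces.
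\end{cor}

\begin{proof}
Let $e_1,\dots,e_d$ be a basis of weight vectors. Let $\mathcal C\subseteq\R_{\geq0}^d$ be the cone defined by the inequalities $w_i+w_j\geq w_l$, one for each triple such that $e_l$ occurs in $e_ie_j$. The lattice $\bigoplus_iT^{w_i}\Lri e_i$ is a subalgebra exactly when $\mathbf w\in\mathcal C$. By Lemma~\ref{lem:torus}, $\zeta_{\A,\red}(Y)=\sum_{\mathbf w\in\mathcal C\cap\Z^d}Y^{|\mathbf w|}$, as in \cite{Ev}. The limit in Theorem~\ref{thm:infinity} is thus $\int_{\mathcal C}e^{-|\mathbf w|}\,d\mathbf w$. It is positive, since $(1,\dots,1)$ is an interior point of $\mathcal C$.
\end{proof}

The hypothesis is satisfied by graphical and by higher Heisenberg Lie rings. For these it persists under direct products and under base extension to number rings. This covers the class of Lie rings in \cite{CSV}.

\section{A ring of rank 14 -- proof of Theorem~\ref{thm:fourteen}}\label{sec:fourteen}

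\subsection{Informal overview}
Our ring is $E\oplus V_1\oplus V_2\oplus V_3$, where $E$ acts on the rank-two modules $V_i$ from the left and from the right. Up to homothety, the lattices in $V_i(\Lri)$ that we need to consider are given by a gap $g_i$ between two elementary divisors and a point of $\PP^1$. Stabilizing such a lattice imposes two congruences modulo $T^{g_i}$ on an element of $E(\Lri)$. The resulting six linear forms on $E$ will be independent, except along a curve $C\subset(\PP^1)^3$. The leading coefficient turns out to be proportional to $\chi((\PP^1)^3)+\chi(C)/8$. We therefore need $\chi(C)=-64$.

\subsection{A determinantal curve}
Let $Q'$ be a $5\times6$ matrix of binary quadratic forms. Rows $1$ and $2$ consist of forms in $v_1=(x_1,y_1)$, rows $3$ and $4$ of forms in $v_2=(x_2,y_2)$, and row $5$ of forms in $v_3=(x_3,y_3)$. We refer to these as the three \emph{groups} of rows.

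\begin{lem}\label{lem:curve}
We may choose $Q'$ with integer coefficients such that the following hold.
\begin{enumerate}
\item At every point of $S=\PP^1(\C)^3$, every non-trivial linear relation among the rows of $Q'$ involves all three groups. In particular, $Q'$ has rank at least $4$ everywhere.
\item The locus $C\subset S$ where $Q'$ has rank $4$ satisfies $\chi(C)=-64$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $h_i$ be the pull-back of the class of a point on the $i$-th factor of $S$, and put
$$\mathcal N=\mathcal O(-2h_1)^{\oplus2}\oplus\mathcal O(-2h_2)^{\oplus2}\oplus\mathcal O(-2h_3).$$
Let $\varpi\colon\PP(\mathcal N)\to S$ be the bundle of lines in $\mathcal N$, a smooth variety of dimension $7$. Let $H$ be the class of $\mathcal O_{\PP(\mathcal N)}(1)$. A column of $Q'$ is a section of the globally generated bundle $\mathcal N^\vee$, or equivalently a section of the base-point-free line bundle $\mathcal O_{\PP(\mathcal N)}(1)$. The common zero locus $\widetilde C$ of the six columns parametrizes the points of $S$ together with a non-trivial relation among the rows, up to scalars. By Bertini's theorem, $\widetilde C$ is a smooth curve for general $Q'$.

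A relation that omits one group is a common zero of six sections on the analogous projective bundle over the two remaining factors of $S$. That bundle has dimension at most $5$, so for general $Q'$ there is no such zero. A two-dimensional space of relations would contain a non-trivial relation omitting row $5$. This proves (1) for general $Q'$ and shows that $\widetilde C\to C$ is bijective. Integral matrices are Zariski dense, so we may take $Q'$ integral.

The canonical class of $\PP(\mathcal N)$ is
$$-5H-c_1(\mathcal N)+K_S=-5H+2h_1+2h_2.$$
By adjunction, the canonical class of $\widetilde C$ is the restriction of $H+2h_1+2h_2$. The formula for Segre classes \cite[Sections~3.1 and~3.2]{Fu} gives
$$\sum_{j\geq0}\varpi_*(H^{4+j})=c(\mathcal N)^{-1}=(1+4h_1)(1+4h_2)(1+2h_3).$$
Hence $H^7=32$ and $H^6h_1=H^6h_2=8$. The canonical class of $\widetilde C$ has degree $32+16+16=64$, so $\chi(C)=\chi(\widetilde C)=-64$.
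\end{proof}

\subsection{The ring}
Fix $Q'$ as in Lemma~\ref{lem:curve} and form the $6\times8$ matrix
$$Q=\begin{pmatrix}Q'&0&0\\0&x_3^2&y_3^2\end{pmatrix}.$$
We add the last row to the third group, so that each group has two rows. At every point of $S$ the last row is non-zero and independent of the others.

For a $2\times2$ matrix $\phi$, put $q_\phi(v)=\det(v,\phi v)$. Every integral binary quadratic form equals $q_\phi$ for some integral $\phi$. Let $E=\Z^8$, with basis $e_1,\dots,e_8$, and let $V_1=V_2=V_3=\Z^2$. Choose linear maps $\lambda_i,\rho_i\colon E\to\End(V_i)$ such that
$$q_{\lambda_i(e_j)}=Q_{2i-1,j}\quad\text{and}\quad q_{\rho_i(e_j)}=Q_{2i,j}\qquad(i\in[3],\ j\in[8]).$$
We define a multiplication on $\A=E\oplus V_1\oplus V_2\oplus V_3$ by
$$e\cdot v=\lambda_i(e)v,\qquad v\cdot e=\rho_i(e)v\qquad(e\in E,\ v\in V_i),$$
and $E\cdot E=V_i\cdot V_j=0$ for all $i,j$. This is a ring of rank $14$.

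\subsection{Counting subalgebras by projection data}
Rescaling the $V_i$ independently defines a torus of automorphisms of $\A(\C)$. By Lemma~\ref{lem:torus}, we need only count subalgebras $\Lambda\oplus M_1\oplus M_2\oplus M_3$ with lattices $\Lambda\leq E(\Lri)$ and $M_i\leq V_i(\Lri)$. Write $M=(M_1,M_2,M_3)$. Such a lattice is a subalgebra if and only if $\Lambda$ is contained in
$$\St(M)=\{e\in E(\Lri)\mid\lambda_i(e)M_i+\rho_i(e)M_i\subseteq M_i\text{ for all }i\}.$$
Let $\iota(M)$ be the colength of the lattice $\St(M)$ in $E(\Lri)$. For fixed $M$, the possible $\Lambda$ contribute $Y^{\iota(M)}(1-Y)^{-8}$.

The group $\C^\times$ acts on the triples $M$ through the substitutions $T\mapsto cT$, as in \cite{Ray}. It preserves colengths and the function $\iota$, since the structure constants do not involve $T$. We may therefore restrict to its fixed points. These are the triples with
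\begin{equation}\label{eq:Mi}
M_i=T^{k_i}\bigl(\Lri v_i+T^{g_i}V_i(\Lri)\bigr),\qquad k_i,g_i\in\N_0,\quad0\neq v_i\in V_i(\C).
\end{equation}
The projection data are the partitions $(k_i+g_i,k_i)$, and $M_i$ has colength $2k_i+g_i$. For fixed $k_i$ and $g_i>0$, the lattices \eqref{eq:Mi} are parametrized by $[v_i]\in\PP^1(\C)$. For $g_i=0$ there is just one.

\begin{lem}\label{lem:index}
For $M$ as in \eqref{eq:Mi},
$$\iota(M)=\begin{cases}2|\bfg|-\min\bfg,&\text{if }([v_1],[v_2],[v_3])\in C,\\2|\bfg|,&\text{otherwise.}\end{cases}$$
\end{lem}

\begin{proof}
An endomorphism $\phi$ of $V_i(\Lri)$ preserves $M_i$ if and only if $q_\phi(v_i)\equiv0\bmod T^{g_i}$. Hence $\sum_{j\geq0}f_jT^j$, with $f_j\in E(\C)$, lies in $\St(M)$ if and only if each $f_j$ is annihilated by the rows of $Q(v_1,v_2,v_3)$ in the groups $i$ with $g_i>j$. So $\iota(M)$ is the sum, over $j\geq0$, of the ranks of these sets of rows. By Lemma~\ref{lem:curve} the rows in question are independent, unless all three groups occur and the point lies on $C$. In that case the rank drops by exactly one. All three groups occur for exactly $\min\bfg$ values of $j$.
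\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:fourteen}]
Summation over the $k_i$ gives a factor $(1-Y^2)^{-3}$. By Lemma~\ref{lem:index} and $\chi(\PP^1(\C))=2$, we have
$$\zeta_{\A,\red}(Y)=\frac1{(1-Y)^8(1-Y^2)^3}\left(\Bigl(1+\frac{2Y^3}{1-Y^3}\Bigr)^3+\chi(C)\,\Sigma\right),$$
where
$$\Sigma=\sum_{\bfg\in\N^3}\bigl(Y^{3|\bfg|-\min\bfg}-Y^{3|\bfg|}\bigr).$$
Subtract $(1,1,1)$ from $\bfg$ and compare with \eqref{eq:wo}. The two parts of $\Sigma$ are of the form $X_{[3]}I^{\mathrm{wo}}_3(\mathbf X)$, with $X_I=Y^{3|I|}$ for $I\neq[3]$, and with $X_{[3]}=Y^8$ and $X_{[3]}=Y^9$, respectively. By \eqref{eq:wo.special},
$$\Sigma=\frac{1-Y^9}{(1-Y^3)^3}\left(\frac{Y^8}{1-Y^8}-\frac{Y^9}{1-Y^9}\right)=\frac{Y^8(1-Y)}{(1-Y^3)^3(1-Y^8)}.$$
Substituting $\chi(C)=-64$ gives \eqref{eq:fourteen}.
\end{proof}

\begin{rem}
The numerator in \eqref{eq:fourteen} is palindromic of degree $16$. Thus $\zeta_{\A,\red}(Y^{-1})=Y^{14}\zeta_{\A,\red}(Y)$, in agreement with Voll's functional equation~\cite{V10}. The numerator has a double zero at $Y=1$, so the pole there has order $12$.
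\end{rem}

\section{Lie rings of forests -- proof of Theorem~\ref{thm:zeros}}\label{sec:forests}

For a graph $G$ with vertex set $\mathcal V$ and edge set $\mathcal E$, and for $\re z>0$, put
$$P_G(z)=\int_{[0,1]^{\mathcal V}}\ \prod_{uv\in\mathcal E}(1-t_u^zt_v^z)\,d\mathbf t.$$
Expanding the product shows that $P_G$ is a rational function. It is holomorphic for $\re z>0$, positive for real $z>0$, and multiplicative under disjoint unions of graphs. We consider two simply connected domains in the right half-plane:
$$\Omega_-=\{z\mid\re z>1\},\qquad\Omega_+=\{z\neq0\mid\re z^{-1}>1\}.$$
Under $z=(\sigma-1)/\sigma$ they correspond to $\re\sigma<0$ and $\re\sigma>1$, respectively.

\subsection{Adding abelian summands}

\begin{pro}\label{pro:abelian}
Suppose that $P_G(z_0)=0$ for some $z_0\in\Omega_-\cup\Omega_+$. Then, for all large $r$, the topological subalgebra zeta function of $L_G\oplus\Z^r$ has a zero $s_r$ such that $s_r/r\to(1-z_0)^{-1}$ as $r\to\infty$.
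\end{pro}

\begin{proof}
Write $L_G=A\oplus B$, where $A$ is spanned by the $x_v$ and $B$ by the $z_{uv}$. Let $d_1$ and $d_2$ be their ranks. Let $Z_\lri(s_1,s_2)$ be the function attached to this decomposition in Section~\ref{sec:prelim}. It enumerates the pairs of lattices $\Lambda\leq A(\lri)$ and $M\leq B(\lri)$ with $[\Lambda,\Lambda]\leq M$.

Put $L=L_G\oplus\Z^r$. A lattice $H\leq L(\lri)$ is a subalgebra if and only if $M=H\cap B(\lri)$ contains $[\Lambda,\Lambda]$, where $\Lambda$ is the projection of $H$ to $A(\lri)$. Let $\Lambda'$ be the projection of $H\cap(B(\lri)\oplus\lri^r)$ to $\lri^r$. The number of $H$ with given $(\Lambda,\Lambda',M)$ is $|\lri^r:\Lambda'|^{d_1}|B(\lri):M|^{d_1+r}$. Therefore
$$\zeta_{L(\lri)}(s)=\zeta_{\lri^r}(s-d_1)\,Z_\lri(s,s-d_1-r).$$
Inserting \eqref{eq:denef} produces a formula of the same shape for $\zeta_{L(\lri)}$. By Theorem~\ref{thm:denef},
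\begin{equation}\label{eq:shift}
\zeta_{L,\tp}(s)=Z_\tp(s,s-d_1-r)\prod_{i=0}^{r-1}\frac1{s-d_1-i}.
\end{equation}

The torus rescaling the $x_v$ has one-dimensional weight spaces. By Lemma~\ref{lem:torus}, we may compute $Z_\red$ from the lattices $\Lambda=\bigoplus_vT^{w_v}\Lri x_v$ and $M=\bigoplus_{uv}T^{w_{uv}}\Lri z_{uv}$ with $w_{uv}\leq w_u+w_v$. Thus
$$Z_\red(Y_1,Y_2)=\sum_{\mathbf w\in\N_0^{\mathcal V}}Y_1^{|\mathbf w|}\prod_{uv\in\mathcal E}\frac{1-Y_2^{w_u+w_v+1}}{1-Y_2}.$$
The left-hand side of \eqref{eq:red.F} is a limit of Riemann sums. The substitution $t_v=e^{-\sigma_1w_v}$ shows that it equals $\sigma_1^{-d_1}\sigma_2^{-d_2}P_G(\sigma_2/\sigma_1)$. So this rational function coincides with the right-hand side of \eqref{eq:red.F}.

The linear forms $\bfb_j\cdot(\sigma,\sigma-1)$ vanish only for $\sigma\in[0,1]$. Hence \eqref{eq:top.F} and the homogeneity of $F$ give
$$r^{d_1+d_2}Z_\tp(r\sigma,r\sigma-d_1-r)\longrightarrow\sigma^{-d_1}(\sigma-1)^{-d_2}P_G\Bigl(\frac{\sigma-1}\sigma\Bigr)$$
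as $r\to\infty$, locally uniformly on $\C\setminus[0,1]$. The limit is not identically zero, and it vanishes at $\sigma_0=(1-z_0)^{-1}$. By Hurwitz's theorem, $Z_\tp(s,s-d_1-r)$ has zeros $s_r$ with $s_r/r\to\sigma_0$. Since $\sigma_0\notin[0,1]$, for large $r$ they are not poles of the last factor in \eqref{eq:shift}.
\end{proof}

\subsection{A recursion for rooted trees}
For a tree $\tau$ with root $o$, let $P_\tau^*(z)$ be the integral defining $P_\tau(z)$ with an extra factor $t_o^z$. Put $\kappa_\tau=P_\tau^*/P_\tau$. For the one-vertex tree $\bullet$ we have $\kappa_\bullet=(1+z)^{-1}$.

Let $\tau^{(n)}$ be the rooted tree obtained by joining a new root to the roots of $n$ copies of $\tau$. Write $\kappa=\kappa_\tau$. Wherever $P_\tau\neq0$, we have
$$P_{\tau^{(n)}}=P_\tau^nf_n,\qquad\text{where}\quad f_n=\int_0^1(1-\kappa t^z)^n\,dt.$$
Similarly, $\kappa P^*_{\tau^{(n)}}=P_\tau^n(f_n-f_{n+1})$. Integrating the derivative of $t(1-\kappa t^z)^n$ over $[0,1]$ gives
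\begin{equation}\label{eq:rec}
(1+nz)f_n-nzf_{n-1}=(1-\kappa)^n.
\end{equation}
If also $f_n\neq0$, it follows that
\begin{equation}\label{eq:kappa}
\kappa\,\kappa_{\tau^{(n)}}=1-\frac{f_{n+1}}{f_n}=\frac{1-(1-\kappa)^{n+1}/f_n}{1+(n+1)z}.
\end{equation}

\begin{lem}\label{lem:zero.free}
Let $\Omega$ be $\Omega_-$ or $\Omega_+$. Assume that, for every tree $\tau$, the function $P_\tau$ has no zero in $\Omega$. Then, for every rooted tree $\tau$ and every $z\in\Omega$,
\begin{enumerate}
\item $|1-\kappa_\tau(z)|<1$;
\item $n\,\kappa_{\tau^{(n)}}(z)\to(z\kappa_\tau(z))^{-1}$ as $n\to\infty$;
\item $\re(z\kappa_\tau(z))\geq0$.
\end{enumerate}
\end{lem}

\begin{proof}
By assumption, $\kappa=\kappa_\tau$ and the $f_n$ are holomorphic on $\Omega$, and the $f_n$ have no zeros there. For real $z\in\Omega$ we have $0<\kappa<1$, and hence $\varepsilon(1-\varepsilon^z)^n\leq f_n\leq1$ for all $\varepsilon\in(0,1)$. Thus $f_n^{1/n}\to1$ for such $z$.

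The positive $n$-th roots extend holomorphically to $\Omega$, where $|f_n^{1/n}|\leq1+|\kappa|$. By Vitali's theorem, $f_n^{1/n}\to1$ throughout $\Omega$. Now \eqref{eq:rec} implies $|1-\kappa|\leq1$. The inequality is strict on the real axis, and hence everywhere by the maximum principle. This proves (1).

By (1) we have $\kappa\neq0$ and $(1-\kappa)^{n+1}/f_n\to0$, so (2) follows from \eqref{eq:kappa}. Applying (1) to $\tau^{(n)}$ shows that $\re\kappa_{\tau^{(n)}}>0$. Together with (2), this gives (3).
\end{proof}

\subsection{Existence of zeros}

\begin{pro}\label{pro:trees}
There are trees $\tau_-$ and $\tau_+$ such that $P_{\tau_-}$ has a zero in $\Omega_-$ and $P_{\tau_+}$ has a zero in $\Omega_+$.
\end{pro}

\begin{proof}
For each of the two domains, we assume that there is no such tree and contradict Lemma~\ref{lem:zero.free}(3).

\textbf{Case $\Omega_-$.} Fix $\nu$ with $\re\nu>0$ and put $z=n/\nu$. This lies in $\Omega_-$ for large $n$. We apply \eqref{eq:kappa} to $\tau=\bullet$, so that $\kappa=(1+z)^{-1}$. As $n\to\infty$, we have $(1-\kappa)^{n+1}\to e^{-\nu}$. The integrand of $f_n$ is bounded in absolute value by $e^{|\nu|}$ and tends to $1$ for $t<1$, so $f_n\to1$. Therefore
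$$z\kappa_{\bullet^{(n)}}(z)\longrightarrow\frac{1-e^{-\nu}}\nu.$$
At $\nu=3\pi i/2$ the right-hand side has real part $-2/(3\pi)$. So its real part is negative for some $\nu$ with $\re\nu>0$, a contradiction.

\textbf{Case $\Omega_+$.} Let $y>0$, put $\alpha=2+iy$, and take $z=\alpha^{-1}\in\Omega_+$. Consider the trees $\tau_n=(\bullet^{(n)})^{(2n)}$. By Lemma~\ref{lem:zero.free}(2), as $n\to\infty$,
$$2n\,\kappa_{\bullet^{(n)}}(z)\longrightarrow\nu:=2(\alpha+1)=6+2iy.$$
The integral $f_{2n}$ attached to $\tau=\bullet^{(n)}$ hence tends to
$$f=\int_0^1e^{-\nu t^z}\,dt=\alpha\int_0^1u^{\alpha-1}e^{-\nu u}\,du;$$
the two integrals agree term by term as power series in $\nu$. If $f\neq0$, then \eqref{eq:kappa} gives
\begin{equation}\label{eq:limit}
z\kappa_{\tau_n}(z)\longrightarrow\frac1\nu-\frac1{\nu e^\nu f}.
\end{equation}

It remains to choose $y$. We have
$$e^\nu f=\Gamma(\alpha+1)\nu^{-\alpha}e^\nu-\alpha\int_1^\infty u^{\alpha-1}e^{-\nu(u-1)}\,du.$$
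The last integrand is $(\alpha-\nu u)^{-1}$ times the derivative of $u^\alpha e^{-\nu(u-1)}$. For $u\geq1$ we have $|\alpha-\nu u|\geq y$ and $|u^\alpha e^{-\nu(u-1)}|=u^2e^{-6(u-1)}$. Integration by parts shows that the second term is $O(1)$ as $y\to\infty$. By Stirling's formula, the first term is asymptotic to
$$\sqrt{2\pi\alpha}\;2^{-\alpha}(1+\alpha^{-1})^{-\alpha}e^{\alpha+2}\sim\sqrt{2\pi\alpha}\;e\,(e/2)^\alpha.$$
Hence $f\neq0$ for large $y$, and there is a constant $c\in\C^\times$ such that
$$\nu e^\nu f\sim c\,y^{3/2}(e/2)^{iy}.$$
Let $y\to\infty$ along a sequence on which $c(e/2)^{iy}$ is a positive real number. Since $\re\nu^{-1}=O(y^{-2})$, the real part of the right-hand side of \eqref{eq:limit} is asymptotic to $-|c|^{-1}y^{-3/2}$. It is thus negative for some $y$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:zeros}]
Let $G$ be the disjoint union of $\tau_-$ and $\tau_+$. Then $P_G=P_{\tau_-}P_{\tau_+}$ has zeros $z_-\in\Omega_-$ and $z_+\in\Omega_+$. The numbers $\sigma_\pm=(1-z_\pm)^{-1}$ satisfy $\re\sigma_-<0$ and $\re\sigma_+>1$. Choose $\delta>0$ smaller than both $-\re\sigma_-$ and $\re\sigma_+-1$. The rank $d$ of $L_G\oplus\Z^r$ satisfies $d/r\to1$, so the claim follows from Proposition~\ref{pro:abelian}.
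\end{proof}

\begin{thebibliography}{99}

\bibitem{CSV} A.~Carnevale, M.~M.~Schein, and C.~Voll, \emph{Generalized Igusa functions and ideal growth in nilpotent Lie rings}, arXiv:1903.03090.

\bibitem{DL} J.~Denef and F.~Loeser, \emph{Caract\'eristiques d'Euler--Poincar\'e, fonctions z\^eta locales et modifications analytiques}, J. Amer. Math. Soc. \textbf{5} (1992), 705--720.

\bibitem{duS} M.~du Sautoy, \emph{A nilpotent group and its elliptic curve: non-uniformity of local zeta functions of groups}, Israel J. Math. \textbf{126} (2001), 269--288.

\bibitem{dSG} M.~du Sautoy and F.~Grunewald, \emph{Analytic properties of zeta functions and subgroup growth}, Ann. of Math. (2) \textbf{152} (2000), 793--833.

\bibitem{dSL} M.~du Sautoy and F.~Loeser, \emph{Motivic zeta functions of infinite-dimensional Lie algebras}, Selecta Math. (N.S.) \textbf{10} (2004), 253--303.

\bibitem{Ev} A.~Evseev, \emph{Reduced zeta functions of Lie algebras}, J. Reine Angew. Math. \textbf{633} (2009), 197--211.

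\bibitem{Fu} W.~Fulton, \emph{Intersection theory}, 2nd ed., Springer, 1998.

\bibitem{GSS} F.~J.~Grunewald, D.~Segal, and G.~C.~Smith, \emph{Subgroups of finite index in nilpotent groups}, Invent. Math. \textbf{93} (1988), 185--223.

\bibitem{HRV} T.~Hausel and F.~Rodriguez-Villegas, \emph{Mixed Hodge polynomials of character varieties}, with an appendix by N.~M.~Katz, Invent. Math. \textbf{174} (2008), 555--624.

\bibitem{LMV} S.~Lee, J.~Maglione, and C.~Voll, \emph{Strong uniformity of integral representation zeta functions of forest quivers}, arXiv:2612.05568.

\bibitem{LV} S.~Lee and C.~Voll, \emph{Enumerating graded ideals in graded rings associated to free nilpotent Lie rings}, arXiv:1606.04515.

\bibitem{PR} J.~M.~Petschick and T.~Reunbrouck, \emph{Small poles of local zeta functions of groups and algebras}, arXiv:2611.41710.

\bibitem{Ray} A.~Ray, \emph{Subrings of $\Z^n$ of prime-power index and modular forms}, arXiv:2612.06372.

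\bibitem{Re} T.~Reunbrouck, \emph{$p$-adic asymptotic subalgebra enumeration}, arXiv:2605.20422.

\bibitem{Ro1} T.~Rossmann, \emph{Computing topological zeta functions of groups, algebras, and modules, I}, Proc. Lond. Math. Soc. (3) \textbf{110} (2015), 1099--1134.

\bibitem{Ro2} T.~Rossmann, \emph{Computing topological zeta functions of groups, algebras, and modules, II}, J. Algebra \textbf{444} (2015), 567--605.

\bibitem{So} A.~D.~Sokal, \emph{Chromatic roots are dense in the whole complex plane}, Combin. Probab. Comput. \textbf{13} (2004), 221--261.

\bibitem{V04} C.~Voll, \emph{Zeta functions of groups and enumeration in Bruhat--Tits buildings}, Amer. J. Math. \textbf{126} (2004), 1005--1032.

\bibitem{V10} C.~Voll, \emph{Functional equations for zeta functions of groups and rings}, Ann. of Math. (2) \textbf{172} (2010), 1181--1218.

\end{thebibliography}

\end{document}
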